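\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\ten}{\otimes}
\newcommand{\bc}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Os}{Os}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[A heat kernel proof of the local index formula]{A heat kernel proof of
the local index formula for quantum Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

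\begin{abstract}
Gao, Junge and McDonald computed the index pairing for a quantum Euclidean space
whose derivatives satisfy canonical commutation relations. Their proof rests on
a symbol calculus and on the nonunital local index theorem. We give a direct
proof that uses neither. The pairing is the supertrace of a difference of two
heat operators, and one Duhamel expansion evaluates it. We also give short
proofs of the two basic theorems of their symbol calculus.
\end{abstract}
\maketitle

\section{Introduction}

The local index formula of Connes and Moscovici \cite{CM} computes the index
pairing of a spectral triple from residues of zeta functions. Carey, Gayral,
Rennie and Sukochev \cite{CGRS} proved it for nonunital semifinite triples. Gao,
Junge and McDonald \cite{GJM} applied their theorem to a quantum Euclidean space
with constant curvature, and found that almost all the residues vanish. In this
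paper we reach the same index formula without the general theorem.

We first recall the setting and the results of \cite{GJM}. Let $\theta,\theta'$
be arbitrary real skew-symmetric $d\times d$ matrices, and let $\R_\Theta$ be the
quantum Euclidean space with generators
\[
[x_j,x_k]=-i\theta_{jk},\qquad [\xi_j,x_k]=-i\delta_{jk},\qquad
[\xi_j,\xi_k]=-i\theta'_{jk}.
\]
The $x_j$ generate a subalgebra $\R_\theta$ and the $\xi_j$ a subalgebra
$\R_{\theta'}$. Symbols are affiliated to $\R_\theta\overline\ten\R_{\theta'}$
and are quantized by $Op(a\ten b)=ab$. The class $\Sigma^m$ of symbols of order
$m$ is recalled in Section \ref{calculus}.

\begin{theorem}\label{A}
If $a\in\Sigma^0$, then $Op(a)$ extends to a bounded operator on $L_2(\R_\Theta)$.
\end{theorem}

\begin{theorem}\label{B}
If $a\in\Sigma^m$ and $b\in\Sigma^n$, then $Op(a)Op(b)=Op(c)$ with
$c\in\Sigma^{m+n}$, and for every $N\ge0$
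\[
c-\sum_{|\beta|\le N}\frac{i^{|\beta|}}{\beta!}D_\xi^\beta(a)D_x^\beta(b)
\in\Sigma^{m+n-N-1}.
\]
\end{theorem}

For the main theorem let $d=2\ell$ and $N=2^\ell$. Let $c_1,\dots,c_d\in M_N$ be
self-adjoint Clifford generators, and put
\[
D=\sum_j\xi_j\ten c_j,\qquad \gamma=(-i)^\ell c_1\cdots c_d,\qquad
\omega=\frac i2\sum_{j,k}\theta'_{jk}c_jc_k .
\]
Let $A=W^{\infty,1}(\R_\theta)$ consist of the elements all of whose derivatives
are integrable, and let $A^\sim=A+\C$. We write $da=[D,a]$ and
$\Str_\theta=(\tau_\theta\ten\tr)(\gamma\,\cdot)$.

\begin{theorem}\label{C}
The triple $(A,L_2(\R_\Theta)\ten\C^N,D)$ is an even, smoothly summable,
semifinite spectral triple relative to $(\R_\Theta\ten M_N,\tau_\Theta\ten\tr)$.
Its spectral dimension is $d$ and is isolated. For every projection
$e\in M_n(A^\sim)$ with scalar part $1_e$,
\begin{equation}\label{main}
\bc{[e]-[1_e],D}=\pi^\ell\Str_\theta\Big((e-1_e)\frac{\omega^\ell}{\ell!}
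+\sum_{m=1}^{\ell}\frac{(-1)^m}{m!}\,e(de)^{2m}
\frac{\omega^{\ell-m}}{(\ell-m)!}\Big).
\end{equation}
\end{theorem}

These are Theorems 1.1--1.3 of the arXiv version of \cite{GJM}, with the
following corrections. The coefficient $(-1)^m/m!$ in \eqref{main} is printed
there as $1/2m!$, which omits the factor $(-1)^m(2m)!/m!$ of the Chern character.
Section \ref{example} shows that the printed value cannot be right. Also, the
introduction of \cite{GJM} has $\theta$ in $\omega$ and $i^{-|\beta|}$ in the
expansion, where its body correctly has $\theta'$ and $i^{|\beta|}$.

Our proof of \eqref{main} starts from the definition of the pairing. We replace
the doubled Dirac operator by its block diagonal part $Q$ with respect to the
projection. A two-line identity gives $Q^2$, and a Duhamel series shows that the
relevant difference of heat operators is integrable. Its supertrace is the index
at every time $0<t\le1$. As $t\to0$, only the terms of order $\ell$ in the series
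survive, and they add up to \eqref{main}. No pseudo-differential operators,
cyclic cocycles or residues enter.

The strategy is that of McKean and Singer \cite{MS}, combined with the counting of
Clifford degrees from Getzler's proof of the index theorem \cite{Ge,BGV}.
Supertraces of differences of heat operators were studied by Borisov, M\"uller
and Schrader \cite{BMS}. A semifinite McKean--Singer formula is in \cite{CPRS}. A
nonunital one is in \cite{CGRS}, where it is deduced from the local index
theorem; we prove the version we need directly. Index theorems for actions of
$\R^d$ with commuting derivatives go back to Connes \cite{Co}; see also
\cite{An}. For $d=2$, localized heat traces and the pairing with a Gaussian
projection were recently computed in \cite{SJC}.

For Theorem \ref{A} we adapt the argument of Cordes and Kato \cite{Cor,Ka} (see
also \cite{FL}). It replaces the Hilbert modules and the operator-valued
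Calder\'on--Vaillancourt theorem used in \cite{GJM}. Theorem \ref{B} is the
associativity of a Rieffel product \cite{Ri,LW}, and interpolation replaces the
theory of asymptotic degrees. A related calculus is developed in \cite{LL}.

Section \ref{prelim} fixes notation, and Section \ref{heat} proves the basic
estimates. Section \ref{calculus} contains the proofs of Theorems \ref{A} and
\ref{B}. Section \ref{index} proves Theorem \ref{C} and is independent of Section
\ref{calculus}. No result of \cite{GJM} is assumed.

\section{Preliminaries on quantum Euclidean spaces}\label{prelim}

\subsection{Definitions and notations}
For $\eta,y\in\R^d$, the unitaries $U(\eta)=e^{i\eta\cdot x}$ and
$V(y)=e^{iy\cdot\xi}$ satisfy
\begin{gather*}
U(\eta)U(\eta')=e^{\frac i2\eta\cdot\theta\eta'}U(\eta+\eta'),\qquad
V(y)V(y')=e^{\frac i2y\cdot\theta'y'}V(y+y'),\\
V(y)U(\eta)=e^{i\eta\cdot y}U(\eta)V(y).
\end{gather*}
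The von Neumann algebras $\R_\theta$, $\R_{\theta'}$, $\R_\Theta$ and
$\R_{\theta,\theta'}=\R_\theta\overline\ten\R_{\theta'}$ are generated by the
regular projective representations $U$, $V$, $UV$ and $U\ten V$. The Schwartz
class of each algebra consists of the integrals of its unitaries against Schwartz
functions. The canonical normal faithful semifinite trace is given by
$\tau_\theta(\int f(\eta)U(\eta)d\eta)=(2\pi)^df(0)$, and similarly in the other
cases, with $(2\pi)^{2d}$ in dimension $2d$; see \cite{GJP}.

The translations $\al_y(U(\eta))=e^{i\eta\cdot y}U(\eta)$ preserve the trace, and
$D_j=-i\partial_{y_j}\al_y|_{y=0}$. Inside $\R_\Theta$ we have
$\al_y(a)=V(y)aV(y)^*$ for $a\in\R_\theta$. We write
\[
\Delta=\sum_j\xi_j^2,\qquad \bc\xi=(1+\Delta)^{1/2},\qquad
\xi^\beta=\xi_1^{\beta_1}\cdots\xi_d^{\beta_d}.
\]

\subsection{Integrals and derivatives}
The following two facts also appear, in slightly different forms, in \cite{GJM}.

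\begin{lemma}\label{sandwich}
Let $a\in\R_\theta\cap L_1(\R_\theta)$ and
$b,b'\in\R_{\theta'}\cap L_2(\R_{\theta'})$. Then
\[
\|bab'\|_{L_1(\R_\Theta)}\le\|b\|_2\|a\|_1\|b'\|_2,\qquad
\tau_\Theta(bab')=\tau_\theta(a)\tau_{\theta'}(b'b).
\]
\end{lemma}
\begin{proof}
For Schwartz elements, the definition of the traces gives
$\tau_\Theta(ba_1a_2b')=\tau_\theta(a_1a_2)\tau_{\theta'}(b'b)$. In particular
$\|a_2b'\|_2=\|a_2\|_2\|b'\|_2$, and likewise for $ba_1$. These identities extend
to bounded square integrable elements, since each of these is the limit, strongly
and in $L_2$, of a bounded sequence of Schwartz elements. Now factor $a=a_1a_2$
with $\|a_1\|_2^2=\|a_2\|_2^2=\|a\|_1$.
\end{proof}

\begin{lemma}\label{algebra}
$A$ is a $*$-subalgebra of $\R_\theta$, and $y\mapsto\al_y(a)$ is smooth in norm
for $a\in A$.
\end{lemma}
\begin{proof}
The function $\hat a(\eta)=\tau_\theta(aU(\eta)^*)$ satisfies
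$|\eta^\beta\hat a(\eta)|\le\|D^\beta a\|_1$, so it decreases rapidly. Pairing
with Schwartz elements shows that $a=(2\pi)^{-d}\int\hat a(\eta)U(\eta)d\eta$.
Hence $a$ is bounded and has a smooth orbit. The Leibniz rule shows that $A$ is
an algebra.
\end{proof}

\subsection{Mehler's formula}
The operator $\Delta$ is the Laplacian of a constant magnetic field, whose heat
kernel is classical \cite{AHS,BGV}. With $\Lambda=|\theta'|$, we have
$e^{-t\Delta}=\int k_t(y)V(y)dy$, where
\begin{equation}\label{mehler}
k_t(y)=(4\pi t)^{-d/2}\det\Big(\frac{t\Lambda}{\sinh t\Lambda}\Big)^{1/2}
\exp\Big(-\frac14\,y\cdot\Lambda\coth(t\Lambda)y\Big).
\end{equation}
Thus $0<k_t(y)\le(4\pi t)^{-d/2}e^{-|y|^2/4t}$, and
\begin{equation}\label{weyl}
\tau_{\theta'}(e^{-t\Delta})\le(\pi/t)^{d/2},\qquad
\lim_{t\to0}t^{d/2}\tau_{\theta'}(e^{-t\Delta})=\pi^{d/2}.
\end{equation}
Left multiplication by $\xi_j$ acts on kernels as
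$i\partial_j+\frac12(\theta'y)_j$. So $\tau_{\theta'}(\xi^\beta e^{-t\Delta})$ is
$k_t(0)$ times a polynomial in the entries of $\Lambda\coth t\Lambda$. For even
$d$, it is therefore meromorphic in $t$ near $0$.

\section{Heat estimates}\label{heat}

In a normal representation of $\R_{\theta'}$, let $\cH^\infty$ be the space of
smooth vectors for $V$. By \eqref{mehler}, $e^{-t\Delta}$ maps into $\cH^\infty$,
so $\cH^\infty$ is a core for all powers of $\Delta$. Identities between
unbounded operators are understood on $\cH^\infty$.

\begin{lemma}\label{elliptic}
For each integer $k\ge0$, the norms $\|\bc\xi^ku\|$ and
$\sum_{|\beta|\le k}\|\xi^\beta u\|$ are equivalent on $\cH^\infty$, with
constants depending only on $k$ and $\theta'$.
\end{lemma}
\begin{proof}
Reordering a monomial in the $\xi_j$ changes it by terms whose degree is lower by
at least two. Hence
\[
\bc\xi^{2k}=\sum_{|\beta|=k}\frac{k!}{\beta!}(\xi^\beta)^*\xi^\beta
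+\sum_{|\beta|,|\beta'|<k}c_{\beta\beta'}(\xi^\beta)^*\xi^{\beta'}
\]
with scalars $c_{\beta\beta'}$. Evaluate both quadratic forms at $u$ and use
induction on $k$.
\end{proof}

Let $\cP_k$ be the space of operators $\sum_{|\beta|\le k}a_\beta\xi^\beta$ whose
coefficients are square matrices over $A$ of a fixed size. By Lemma
\ref{algebra}, $A$ preserves $\cH^\infty$ and $[\xi_j,a]=D_ja$. So the
coefficients may equally be written on the right. It follows that
\[
\cP_k^*=\cP_k,\qquad \cP_k\cP_l\subset\cP_{k+l},\qquad
\Delta\cP_k\subset\cP_{k+2},\qquad [\Delta,\cP_k]\subset\cP_{k+1}.
\]
We write $\tau=\tau_\Theta\ten\tr$ for matrices of any size.

\begin{prop}\label{basic}
Let $P\in\cP_k$, let $a$ be a matrix over $A$, and let $0<t\le1$. Then
\begin{enumerate}
\item[i)] $\|Pe^{-t\Delta}\|_\infty\lesssim t^{-k/2}$ and
$\|Pe^{-t\Delta}\|_1\lesssim t^{-(d+k)/2}$, and the same holds for
$e^{-t\Delta}P$;
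\item[ii)] $\tau(a\xi^\beta e^{-t\Delta})
=(\tau_\theta\ten\tr)(a)\,\tau_{\theta'}(\xi^\beta e^{-t\Delta})$;
\item[iii)] $\|[a,e^{-t\Delta}]\|_\infty\lesssim\sqrt t$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{elliptic} gives
$\|\xi^\beta e^{-t\Delta}\|_\infty\lesssim t^{-|\beta|/2}$, which proves the first
bound. Put $R=(1+t\Delta)^d$. By \eqref{weyl}, the norms in $L_2(\R_{\theta'})$
satisfy
\[
\|\xi^\beta e^{-t\Delta}\|_2\lesssim t^{-|\beta|/2-d/4},\qquad
\|R^{-1}\|_2^2=\int_0^\infty\frac{r^{2d-1}e^{-r}}{\Gamma(2d)}
\tau_{\theta'}(e^{-rt\Delta})\,dr\lesssim t^{-d/2}.
\]
Now $Pe^{-t\Delta}=R^{-1}(RP)e^{-t\Delta}$ is a finite sum of terms
$t^jR^{-1}a'\xi^\beta e^{-t\Delta}$, with $a'\in\cP_0$ independent of $t$ and
$|\beta|\le k+2j$. Lemma \ref{sandwich} bounds each term by $Ct^{-(d+k)/2}$ in
$L_1$. Taking adjoints completes i).

For ii), use i) to move $e^{-t\Delta/2}$ to the front of the trace, and apply
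Lemma \ref{sandwich}. For iii), the commutator has norm at most
$\int k_t(y)\|\al_y(a)-a\|dy\lesssim\int k_t(y)|y|dy$.
\end{proof}

\section{Pseudo-differential calculus}\label{calculus}

\subsection{Symbols}
Let $\cS$ be the Schwartz class of $\R_{\theta,\theta'}$, and let $\cH^s$ be its
completion for $\|u\|_{(s)}=\|\bc\xi^su\|_2$. The translations of the two tensor
factors are $\al^1,\al^2$, and their generators are $D_x,D_\xi$. A tempered
distribution $a$ belongs to $\Sigma^m$ if all the seminorms
\[
\|a\|_{\al,\beta}=\|D_x^\al D_\xi^\beta(a)\bc\xi^{|\beta|-m}\|_\infty
\]
are finite. Here the right side is the norm of left multiplication by
$D_x^\al D_\xi^\beta(a)$ from $\cH^{m-|\beta|}$ to $\cH^0$. This is a Fr\'echet
space, since convergence in these seminorms implies convergence of distributions.
The next lemma shows that symbols multiply $\cS$ on both sides, as is required in
\cite{GJM}.

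\begin{lemma}\label{symbols}
We have $(\Sigma^m)^*=\Sigma^m$, and the products $\Sigma^m\times\cS\to\cS$ and
$\Sigma^m\times\Sigma^n\to\Sigma^{m+n}$ are continuous. The actions $\al^1,\al^2$
on $\Sigma^m$ are smooth, and
\[
\|\al^1_y\al^2_\eta(a)\|_{\al,\beta}\lesssim
\bc\eta^{|m-|\beta||}\|a\|_{\al,\beta}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{elliptic}, $\xi_j:\cH^{s+1}\to\cH^s$ is bounded for integers
$s\ge0$. By duality and interpolation it is bounded for all real $s$.

The commutators $[x_j,a]$ and $[\xi_j,a]$ are linear combinations of first
derivatives of $a$. So a polynomial can be moved past $a$ without raising its
degree, at the cost of replacing $a$ by derivatives, which again lie in
$\Sigma^m$. The topology of $\cS$ is given by the $L_2$-norms of polynomials
times derivatives. Thus $\Sigma^m\times\cS\to\cS$ is continuous. For even
$k\ge0$, moving the polynomial $\bc\xi^k$ past $a$ in either direction gives
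\[
\|au\|_{(k)}\lesssim\|u\|_{(m+k)},\qquad
\|a\bc\xi^ku\|_{(-k)}\lesssim\|u\|_{(m)}.
\]
By interpolation, $a:\cH^{s+m}\to\cH^s$ is bounded for all real $s$, with norm
controlled by finitely many seminorms. Applied to the derivatives of $a$, this
gives the claims on adjoints and, with the Leibniz rule, on products.

Lemma \ref{elliptic}, applied to $\xi$ and to $\xi+\eta$, gives
$\|\bc{\xi+\eta}^s\bc\xi^{-s}\|\lesssim\bc\eta^{|s|}$ for integers $s\ge0$.
Interpolation extends this to real $s\ge0$. Exchanging $\xi$ with $\xi+\eta$ and
taking adjoints extends it to $s<0$. This proves the displayed bound, and
smoothness follows from Taylor's formula.
\end{proof}

For $u=\iint f(\eta,y)\,U(\eta)\ten V(y)\,d\eta\,dy\in\cS$, the quantization of
\cite{GJM} is
\begin{equation}\label{op}
Op(a)u=\iint f(\eta,y)\,\al^2_\eta(a)\big(U(\eta)\ten V(y)\big)\,d\eta\,dy.
\end{equation}
We identify $L_2(\R_{\theta,\theta'})$ with $L_2(\R_\Theta)$ through
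$U(\eta)\ten V(y)\leftrightarrow U(\eta)V(y)$. Then $Op(U(\eta)\ten V(y))$ is
left multiplication by $U(\eta)V(y)$.

\subsection{$L_2$-boundedness}
\begin{proof}[Proof of Theorem \ref{A}]
Let $q,p$ be the position and momentum operators on $L_2(\R^d)$. Put
$g(s)=\prod_j\frac12e^{-|s_j|}$, so that
$\hat g(\eta)=\prod_j(1+\eta_j^2)^{-1}$. The operator $\rho=g(p)g(q)$ is trace
class. Indeed, it is a tensor power of the operator for $d=1$. In that case, with
$h(s)=\bc sg(s)$,
\[
\rho^*=\big[\bc q^{-1}(1+ip)^{-1}\big]\,
\big[h(q)(1+ip)g(p)+h'(q)g(p)\big],
\]
and both brackets are Hilbert--Schmidt. Integrating the kernel over the diagonal
gives $\tr(e^{i\eta\cdot q}e^{-iy\cdot p}\rho)=(2\pi)^{-d}\hat g(\eta)\hat g(y)$.

The unitaries $U(\eta)V(y)\ten e^{i\eta\cdot q}e^{-iy\cdot p}$ multiply like
$U(\eta)\ten V(y)$, because the two commutation phases cancel. By Fell's
absorption principle, a regular projective representation tensored with any
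projective representation is a multiple of a regular one. So this correspondence
extends to a normal $*$-homomorphism
$\R_{\theta,\theta'}\to\R_\Theta\overline\ten B(L_2(\R^d))$. Composing with
$(2\pi)^d\,\mathrm{id}\ten\tr(\,\cdot\,\rho)$ gives a bounded normal map
\[
\Phi:\R_{\theta,\theta'}\to\R_\Theta,\qquad
\Phi(U(\eta)\ten V(y))=\hat g(\eta)\hat g(y)\,U(\eta)V(y).
\]

Let $G(b)=\iint g(z)g(\zeta)\,\al^1_z\al^2_\zeta(b)\,dz\,d\zeta$. Then
$Op(G(b))=\Phi(b)$ for $b=U(\eta)\ten V(y)$. By \eqref{op}, the matrix
coefficients of $Op(G(b))$ between Schwartz vectors are normal functionals of
$b$. Hence the identity holds for all $b\in\R_{\theta,\theta'}$. Finally, any
$a\in\Sigma^0$ equals $G(b)$ for the bounded element
$b=\prod_j(1+D_{x_j}^2)(1+D_{\xi_j}^2)a$. So $Op(a)=\Phi(b)$ is bounded.
\end{proof}

\subsection{Composition}
We recall the rules for oscillatory integrals \cite{Ku,LW}. An \emph{amplitude}
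is a smooth function $\phi(\eta,y)$ with values in a Fr\'echet space $E$, such
that in each seminorm all derivatives of $\phi$ are $O(\bc{(\eta,y)}^r)$. The
exponent $r$ may depend on the seminorm but not on the derivative. For a Schwartz
function $\chi$ with $\chi(0)=1$, integration by parts shows that
\[
\Os\phi=\lim_{\epsilon\to0}(2\pi)^{-d}\iint e^{-i\eta\cdot y}
\chi(\epsilon\eta,\epsilon y)\phi(\eta,y)\,d\eta\,dy
\]
exists in $E$ and is independent of $\chi$. It commutes with continuous linear
maps, so it inherits the scalar rules. These are Fubini's theorem, linear changes
of variables, the identity $\Os(\eta_j\phi)=\Os(-i\partial_{y_j}\phi)$, and
$\Os\phi=\phi(0,0)$ when $\phi$ is independent of $\eta$.

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{symbols}, we may define
\[
a\#b=\Os\big(\al^2_\eta(a)\al^1_y(b)\big).
\]
This lies in $\Sigma^{m+n}$ if $b\in\Sigma^n$, and in $\cS$ if $b\in\cS$. For
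$u\in\cS$, pairing with a Schwartz element and using Fourier inversion in $y$
turns $a\#u$ into \eqref{op}. So $Op(a)u=a\#u$. Next,
\begin{align*}
a\#(b\#u)&=\Os_{\eta,y}\Os_{\eta',y'}\big(\al^2_\eta(a)\,
\al^1_y\al^2_{\eta'}(b)\,\al^1_{y+y'}(u)\big),\\
(a\#b)\#u&=\Os_{\zeta,z}\Os_{\zeta',z'}\big(\al^2_{\zeta+\zeta'}(a)\,
\al^1_z\al^2_{\zeta'}(b)\,\al^1_{z'}(u)\big).
\end{align*}
The substitution $(\eta,y,\eta',y')=(\zeta+\zeta',z,\zeta',z'-z)$ preserves the
measure and the phase, and it identifies the two amplitudes. Hence
$Op(a)Op(b)=Op(c)$ with $c=a\#b$.

Taylor's formula gives
\[
\al^2_\eta(a)=\sum_{|\beta|\le N}\frac{(i\eta)^\beta}{\beta!}D_\xi^\beta a
+(N+1)\sum_{|\beta|=N+1}\frac{(i\eta)^\beta}{\beta!}
\int_0^1(1-t)^N\al^2_{t\eta}(D_\xi^\beta a)\,dt.
\]
Insert this in $a\#b$. Integration by parts removes $\eta^\beta$ and replaces $b$
by $D_x^\beta b$. The first sum then gives the stated terms. The second gives
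amplitudes with values in $\Sigma^{m+n-N-1}$.
\end{proof}

\section{Local index formula}\label{index}

Throughout this section $d=2\ell$. We have $D^2=\Delta-\omega$, and $\omega$
commutes with $\R_\Theta$. Since $\Delta-\omega\ge0$ is essentially self-adjoint
on $\cH^\infty$, the space $(1+D^2)\cH^\infty$ is dense. So $D$ is essentially
self-adjoint on $\cH^\infty$ too. ``Compact'' will mean $\tau$-compact.

\subsection{The spectral triple}
We recall the conditions of \cite{CGRS}. Each $a\in A$ must preserve the domain
of $D$, with $da$ bounded and $a(1+D^2)^{-1/2}$ compact. The spectral dimension
is the infimum of the $s>0$ such that $a(1+D^2)^{-s/2}\in L_1$ for all $a\in A$.
Write $T^{(k)}$ for the $k$-fold commutator of $D^2$ with $T$. The spectral
dimension is isolated if the functions
\[
\tau\big(\gamma a_0\,da_1^{(k_1)}\cdots da_m^{(k_m)}(1+D^2)^{-|k|-m/2-z}\big)
\]
continue analytically to a punctured neighbourhood of $z=0$. By
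\cite[Proposition 2.21]{CGRS}, a triple of spectral dimension $d$ is smoothly
summable provided that
\begin{equation}\label{smooth}
(1+D^2)^{-s/4-k/2}\,T^{(k)}\,(1+D^2)^{-s/4}\in L_1
\qquad(T\in A\cup dA,\ k\ge0,\ s>d).
\end{equation}

\begin{prop}\label{triple}
$(A,L_2(\R_\Theta)\ten\C^N,D)$ is an even, smoothly summable spectral triple with
isolated spectral dimension $d$.
\end{prop}
\begin{proof}
The grading is $\gamma$. An element $a\in A$ preserves the core $\cH^\infty$, and
$da=\sum_jD_j(a)c_j$ is bounded. So $a$ preserves the domain of $D$.

Let $P\in\cP_k$. By Proposition \ref{basic},
$\|Pe^{-tD^2}\|_1\lesssim t^{-(d+k)/2}$ for $t\le1$, and this norm is bounded for
$t\ge1$. If $k=0$ and $f\in C_0(\R)$, then
$Pf(D)=\lim_{t\to0}Pe^{-tD^2}f(D)$ in norm, so $Pf(D)$ is compact. Moreover,
\begin{equation}\label{mellin}
P(1+D^2)^{-z}=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-t}Pe^{-tD^2}\,dt
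\end{equation}
converges in $L_1$ for $\operatorname{Re}z>(d+k)/2$. Hence the spectral dimension
is at most $d$. If $\tau_\theta(a)\ne0$, then $|\tau(ae^{-tD^2})|\sim ct^{-d/2}$
with $c>0$, whereas $a(1+D^2)^{-s/2}\in L_1$ would make this $O(t^{-s/2})$. So
the spectral dimension equals $d$.

By Proposition \ref{basic} ii), $\tau(Pe^{-tD^2})$ is a linear combination of
functions $\tau_{\theta'}(\xi^\beta e^{-t\Delta})\tr(Me^{t\omega})$ with
$M\in M_N$. It therefore has a Laurent expansion at $t=0$ with finite principal
part. By \eqref{mellin}, $\tau(P(1+D^2)^{-z})$ extends meromorphically to $\C$.
Since $[D^2,\cP_k]\subset\cP_{k+1}$, this covers all the zeta functions above.

Finally, let $T\in\cP_0$, so that $T^{(k)}\in\cP_k$. Write its coefficients on
the right. By Lemma \ref{elliptic}, $(1+D^2)^{-k/2}T^{(k)}$ is a finite sum of
products $ba$ with $b\in\R_{\theta'}\ten M_N$ bounded and $a\in A$. By
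\eqref{weyl}, $(1+D^2)^{-s/4}\in L_2(\R_{\theta'}\ten M_N)$ for $s>d$. So Lemma
\ref{sandwich}, applied entrywise, gives \eqref{smooth}.
\end{proof}

\subsection{The index as a heat supertrace}
Fix a projection $e\in M_n(A^\sim)$ and a number $\mu>0$. On the doubled space
put
\[
D_\mu=\begin{pmatrix}D&\mu\\ \mu&-D\end{pmatrix},\quad
\hat\gamma=\begin{pmatrix}\gamma&0\\0&-\gamma\end{pmatrix},\quad
\hat e=\begin{pmatrix}e&0\\0&1_e\end{pmatrix},\quad
\hat p=\begin{pmatrix}1_e&0\\0&1_e\end{pmatrix}.
\]
Then $D_\mu^2=D^2+\mu^2$, and $\hat p$ commutes with $D_\mu$. Let
$F=D_\mu|D_\mu|^{-1}$ and $\Str=\tau(\hat\gamma\,\cdot)$. By definition
\cite[Definition 2.12]{CGRS}, the pairing $\bc{[e]-[1_e],D}$ is the index of
$\hat eF\hat e$, acting from the even to the odd part of the range of $\hat e$.
The index is the trace of the kernel projection minus that of the cokernel
projection. We need only the following fact about it \cite{Br,CPRS}: if an
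operator is invertible modulo compact operators, then both traces are finite, and
the index is unchanged by compact perturbations.

Let $g=2\hat e-1$, and set
\[
T=[D_\mu,\hat e]=\begin{pmatrix}de&\mu(1_e-e)\\ \mu(e-1_e)&0\end{pmatrix},
\qquad B=gT,\qquad Q=D_\mu+B=\tfrac12(D_\mu+gD_\mu g).
\]
Here $T,B\in\cP_0$. The operator $Q$ is self-adjoint, is odd, and commutes with
$\hat e$. Since $B=\frac12(gD_\mu g-D_\mu)$, we have
\[
Q^2+B^2=\tfrac12(D_\mu^2+gD_\mu^2g)=D_\mu^2+g[\Delta,\hat e].
\]
Also $B^2=-T^2$, because $g$ anticommutes with $T$. Therefore
\begin{equation}\label{square}
\Delta-Q^2=Y_1+Y_2+Y_3,\qquad
Y_1=-g[\Delta,\hat e],\quad Y_2=-T^2,\quad Y_3=\omega-\mu^2 .
\end{equation}
Note that $Y_1\in\cP_1$ and $Y_2\in\cP_0$, while $Y_3$ is a constant matrix. We
study
\[
K_t=\hat e\,e^{-tQ^2}-\hat p\,e^{-tD_\mu^2},\qquad 0<t\le1 .
\]

Iterate Duhamel's formula
$e^{-tQ^2}=e^{-t\Delta}+\int_0^te^{-(t-s)Q^2}(\Delta-Q^2)e^{-s\Delta}ds$. Since
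$\|(\Delta-Q^2)e^{-s\Delta}\|_\infty\lesssim s^{-1/2}$, the $k$-th remainder has
norm at most $C^k/\Gamma(1+k/2)$. So the resulting series converges in norm. Its
terms involving only $Y_3$ add up to $e^{-tD_\mu^2}$. Hence
\begin{equation}\label{series}
K_t=\sum_{k\ge0}\ \sum_{X_1,\dots,X_k}t^k\int_{S_k}
X_0e^{-s_0t\Delta}X_1e^{-s_1t\Delta}\cdots X_ke^{-s_kt\Delta}\,ds.
\end{equation}
Here $S_k=\{s_r\ge0,\ s_0+\dots+s_k=1\}$, and $X_1,\dots,X_k$ range over
$\{Y_1,Y_2,Y_3\}$. The first letter is $X_0=\hat e-\hat p$ if all the others are
$Y_3$, and $X_0=\hat e$ otherwise. Call the letters $\hat e-\hat p$, $Y_1$ and
$Y_2$ \emph{integrable}. Every word contains an integrable letter.

\begin{lemma}\label{words}
Suppose that $Y_1$ occurs $j$ times in a word of \eqref{series}. Then the
integrand has $L_1$-norm at most
\[
C^{k+1}t^{-(d+j)/2}(s_0\cdots s_k)^{-1/2},
\]
with $C$ independent of $t$, $s$ and the word. In particular, \eqref{series}
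converges in $L_1$.
\end{lemma}
\begin{proof}
Choose $i$ with $s_i\ge1/(k+1)$. The factor $e^{-s_it\Delta/2}$ commutes with
$Y_3$ and with the other heat factors. So it can be moved until it stands
immediately to the left or right of an integrable letter. Estimate this pair in
$L_1$ by Proposition \ref{basic} i). Every other letter $X_r$ is still followed
by $e^{-s_rt\Delta/2}$. This product has operator norm $O((s_rt)^{-1/2})$ if
$X_r=Y_1$, and $O(1)$ otherwise. Multiplying the estimates and absorbing a power
of $k+1$ into $C^{k+1}$ gives the bound. The series converges because there are
$3^k$ words of length $k$, and
\[
\int_{S_k}(s_0\cdots s_k)^{-1/2}ds
=\frac{\pi^{(k+1)/2}}{\Gamma((k+1)/2)}.\qedhere
\]
\end{proof}

\begin{prop}\label{ms}
For $0<t\le1$, we have $\bc{[e]-[1_e],D}=\Str K_t$.
\end{prop}
\begin{proof}
\emph{Step 1: the pairing equals $\Str(\hat e\,1_{\{0\}}(Q))$.}
As in \cite{CP}, write
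\[
b(r):=\frac r{\sqrt{1+r^2}}
=\frac1\pi\int_\R\operatorname{Re}\,(r+i\sqrt{1+s^2})^{-1}ds.
\]
For real $\lambda\ne0$, the resolvents of $Q$ and $D_\mu$ differ by
$-(Q+i\lambda)^{-1}B(D_\mu+i\lambda)^{-1}$. This is compact, as in Proposition
\ref{triple}, and has norm at most $\|B\|\lambda^{-2}$. So $b(Q)-b(D_\mu)$ is
compact. By the Weierstrass theorem, so is $\chi(Q)-\chi(D_\mu)$ for every
continuous $\chi$ on $[-\infty,\infty]$.

Take $\chi(r)=r/\max(|r|,\mu)$, so that $\chi(D_\mu)=F$. Modulo compact
operators, $\hat e\chi(Q)$ equals $\hat eF\hat e$ and has square $\hat e$. So the
two operators have the same index. The operator $\hat e\chi(Q)$ is odd and
self-adjoint, and its kernel projection in the range of $\hat e$ is
$\hat e\,1_{\{0\}}(Q)$. This proves Step 1.

\emph{Step 2: integrability.}
Put $[f]=\hat ef(Q)-\hat pf(D_\mu)$. Let $\mathcal F$ be the set of functions
$f(r)=h(r)e^{-\delta r^2}$ with $h$ Schwartz and $0<\delta\le1$. For such $f$,
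\[
[f]=h(Q)K_\delta+(h(Q)-h(D_\mu))e^{-\delta D_\mu^2}\,\hat p .
\]
The first term is in $L_1$ by Lemma \ref{words}. For the second, the identity
$e^{isQ}-e^{isD_\mu}=i\int_0^se^{i(s-r)Q}Be^{irD_\mu}dr$ gives
\[
\|(h(Q)-h(D_\mu))e^{-\delta D_\mu^2}\|_1
\le\frac1{2\pi}\|Be^{-\delta D_\mu^2}\|_1\int_\R|s\hat h(s)|\,ds<\infty.
\]
Thus $[f]\in L_1$ for all $f\in\mathcal F$.

\emph{Step 3: cancellation.}
If $X,Y$ are odd, with $X$ bounded and $Y\in L_1$, then $\Str(XY)=-\Str(YX)$. For
odd functions $u,v\in\mathcal F$,
\[
[uv]=[u]\,\hat ev(Q)+\hat pu(D_\mu)\,[v]
=\hat ev(Q)\,[u]+[v]\,\hat pu(D_\mu).
\]
The two expressions have opposite supertraces, so $\Str[uv]=0$.

Choose an even $\phi\in C_c^\infty(-\mu,\mu)$ with $\phi(0)=1$. Then
$e^{-tr^2}-\phi(r)=u(r)v(r)$, where
\[
u(r)=\frac{e^{-tr^2/2}-\phi(r)e^{tr^2/2}}r,\qquad v(r)=re^{-tr^2/2}
\]
are odd and belong to $\mathcal F$. Hence $\Str K_t=\Str[\phi]$. Since
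$\phi(D_\mu)=0$, we have $[\phi]=\hat e\phi(Q)$. The odd operator
$J=\operatorname{sgn}Q$ commutes with $[\phi]$, so
$\Str(J^2[\phi])=-\Str(J[\phi]J)=-\Str(J^2[\phi])$, and this supertrace is zero.
As $1-J^2=1_{\{0\}}(Q)$, we conclude that
$\Str[\phi]=\Str(\hat e\,1_{\{0\}}(Q))$.
\end{proof}

\subsection{The small time limit}
Say that an operator has \emph{Clifford degree} at most $k$ if it involves only
products of at most $k$ of the $c_j$. Since
$\tr(\gamma c_{j_1}\cdots c_{j_k})=0$ for $k<d$, supertraces vanish in Clifford
degree less than $d$.

\begin{proof}[Proof of Theorem \ref{C}]
By Propositions \ref{triple} and \ref{ms}, it remains to compute
$\lim_{t\to0}\Str K_t$. Consider a word in \eqref{series} in which $Y_1$ occurs
$j$ times. The letters $X_0$ and $Y_1$ have Clifford degree $0$, and $Y_2,Y_3$
have degree at most $2$. So the supertrace vanishes unless $k-j\ge\ell$. In that
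case, the power of $t$ given by Lemma \ref{words} is
\[
k-\frac{d+j}2=\frac j2+(k-j-\ell).
\]
This is at least $\frac12$, except when $j=0$ and $k=\ell$. By Lemma \ref{words},
all words other than these contribute $O(\sqrt t)$ in total.

Take a word with $j=0$ and $k=\ell$. Its letters are bounded. Fix $s$ in the
interior of $S_\ell$, and absorb $\hat\gamma$ into $X_0$. Rotate the trace so
that it begins with $X_he^{-s_ht\Delta}$, where $X_h$ is integrable. This factor
has $L_1$-norm $O(t^{-\ell})$. Now commute all the other heat factors next to it.
By Proposition \ref{basic} iii), this changes the trace by
$O(t^{-\ell}\sqrt t)$. Proposition \ref{basic} ii) and \eqref{weyl} then give
\[
\lim_{t\to0}t^\ell\Str\big(X_0e^{-s_0t\Delta}\cdots X_\ell e^{-s_\ell t\Delta}\big)
=\pi^\ell(\tau_\theta\ten\tr)(\hat\gamma X_0\cdots X_\ell).
\]
Lemma \ref{words} allows dominated convergence on $S_\ell$, which has volume
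$1/\ell!$. Summing over the words, we obtain
\[
\bc{[e]-[1_e],D}=\frac{\pi^\ell}{\ell!}(\tau_\theta\ten\tr)
\Big(\hat\gamma\big(\hat e(Y_2+Y_3)^\ell-\hat pY_3^\ell\big)\Big).
\]
Only Clifford degree $d$ contributes. We may therefore replace $Y_3$ by $\omega$
and $Y_2$ by $-\diag((de)^2,0)$. This removes $\mu$, and the lower diagonal block
cancels. What is left is
\[
\bc{[e]-[1_e],D}=\frac{\pi^\ell}{\ell!}
\Str_\theta\Big(e\big(\omega-(de)^2\big)^\ell-1_e\,\omega^\ell\Big).
\]
Finally, $[\omega,(de)^2]$ has Clifford degree at most $2$. So the binomial
theorem applies under the supertrace, and it gives \eqref{main}.
\end{proof}

\begin{rem}
The same count recovers the residues computed in \cite{GJM}. Let
$0<m\le d$ be even. The operator
$P=a_0\,da_1^{(k_1)}\cdots da_m^{(k_m)}\in\cP_{|k|}$ has Clifford degree at most
$m$. Expanding $e^{t\omega}$ shows that
$\tau(\gamma Pe^{-tD^2})=O(t^{-(m+|k|)/2})$. By \eqref{mellin},
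$\tau(\gamma P(1+D^2)^{-z})$ is regular at $z=|k|+m/2$ if $k\ne0$. If $k=0$, it
has at most a simple pole there, with residue
$\pi^\ell\Str_\theta(P\omega^{\ell-m/2})/\big(\Gamma(m/2)(\ell-m/2)!\big)$.
\end{rem}

\subsection{An example for $d=2$}\label{example}
Write $\theta$ and $\theta'$ for the entries $\theta_{12}>0$ and $\theta'_{12}$.
Let $e$ be the ground state projection of $x_1^2+x_2^2$. It is a Schwartz
element, with $\tau_\theta(e)=2\pi\theta$ and $ex_je=0$. The derivatives are
$D_j=[y_j,\cdot\,]$, where $y_1=-x_2/\theta$ and $y_2=x_1/\theta$. Hence
\[
e[D_1e,D_2e]e=-e[y_1,y_2]e=\frac i\theta\,e.
\]
Since $\omega=i\theta'c_1c_2$ and $\tr(\gamma c_1c_2)=2i$, we find
$\Str_\theta(e\omega)=-4\pi\theta\theta'$ and $\Str_\theta(e(de)^2)=-4\pi$.
Formula \eqref{main} gives
\[
\bc{[e],D}=4\pi^2(1-\theta\theta'),
\]
which is the value stated in \cite{GJM} for the Bott projection.

If $\theta\theta'\ne1$, then $\R_\Theta$ is a type I factor whose minimal
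projections have trace $4\pi^2|1-\theta\theta'|$. Every index must be an integer
multiple of this number. The coefficient $1/2$ in place of $-1$ would give
$-4\pi^2(\theta\theta'+\frac12)$, which fails this test already for $\theta'=0$.

\end{document}
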